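\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\on}{\mathbin{\llcorner}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ver}{vert}
\renewcommand{\epsilon}{\varepsilon}

\title[Isoperimetric inequalities for metric manifolds]{Isoperimetric inequalities in all dimensions for metric manifolds}
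\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an Ahlfors $n$-regular, linearly locally contractible metric space homeomorphic to a closed smooth $n$-manifold, orientable or not. We prove that $X$ satisfies the Euclidean isoperimetric inequality for integral currents of every dimension, and that its homology via integral currents is its singular homology. Both results come from a filling theorem with a Riesz potential bound, whose zero-dimensional case gives Semmes' Poincar\'e inequality. The proof is a quantitative form of Poincar\'e duality based on the metric fundamental class.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Semmes \cite{Sem1} shows that a volume bound and a quantitative topological condition suffice for first order calculus on a metric manifold. We give his hypotheses a name.

\begin{definition}\label{def:semmes}
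A metric space $X$ is a \emph{Semmes $n$-manifold}, $n\geq 2$, if it is homeomorphic to a closed, connected, smooth $n$-manifold $M$ and there are $a,\lambda\geq 1$ with the following properties.
\begin{itemize}
\item[(a)] Ahlfors regularity: $a^{-1}r^n\leq \Ha^n(B(x,r))\leq ar^n$ for all $x\in X$ and $0<r\leq\diam X$.
\item[(b)] Linear local contractibility: $B(x,r)$ is contractible in $B(x,\lambda r)$ for all $x\in X$ and $0<r<\diam X/\lambda$.
\end{itemize}
The numbers $n,a,\lambda$ are the \emph{data} of $X$.
\end{definition}

Semmes found rich families of short curves in such spaces and deduced a weak $1$-Poincar\'e inequality. Basso, Marti and Wenger \cite{BMW} gave another proof. For orientable $X$ they constructed the \emph{metric fundamental class}, an integral $n$-cycle in the sense of Ambrosio--Kirchheim \cite{AK} that represents the topological fundamental class, and derived from it a relative isoperimetric inequality for subsets of $X$. Marti \cite{Mar1} extended both results to non-orientable manifolds, where the class is a cycle modulo $2$; see also \cite{CMMP}.

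These theorems control fillings of cycles of dimension $0$ and $n-1$. They say nothing about the dimensions in between, for instance about whether a short closed curve in a Semmes $3$-manifold bounds a surface of finite area. The usual methods for filling cycles \cite{FF,Wen,BWY} start from Lipschitz contractions, Lipschitz extensions or cone inequalities, and the same is true of the comparison of current homology with singular homology in \cite{Mit}. The contractions in (b) are merely continuous. Moreover, for $n\geq3$ a Semmes manifold need not have bi-Lipschitz or even quasisymmetric charts \cite{Sem2}. The comparison of the two homology theories on metric manifolds was taken up in degrees $1$ and $n-1$ in \cite{Mar2}. That paper also contains geodesic $2$-spheres of finite area whose first homology via integral currents is non-trivial.

In this article we show that the filling theory of Federer and Fleming holds on Semmes manifolds in every dimension.

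\subsection{Statement of main results}
We write $\bI_k(X)$ for the group of integral $k$-currents, $\norm{T}$ for the mass measure of $T$, and $\bM(T)$ for its mass. A \emph{filling} of $T$ is an integral current $S$ with $\partial S=T$. The constant $C$ in the next four statements depends only on the data of $X$.

\begin{theorem}\label{thm:isop}
Let $X$ be a Semmes $n$-manifold and $1\leq k\leq n-1$. Every cycle $T\in\bI_k(X)$ with $\bM(T)\leq(\diam X/C)^k$ has a filling in $X$. Every $T\in\bI_k(X)$ that has a filling in $X$ has one, $S$, with
\[
\bM(S)\leq C\,\bM(T)^{\frac{k+1}{k}}.
\]
\end{theorem}

To our knowledge this is new for all $1\leq k\leq n-2$. It is a consequence of the next theorem, which also controls how the filling is distributed in $X$. We call a $k$-cycle $T$ \emph{reduced} if $k\geq1$, or if $k=0$ and $T(1)=0$.

\begin{theorem}\label{thm:fill}
Let $X$ be a Semmes $n$-manifold, $0\leq k\leq n-1$ and $0<r\leq\diam X/C$. Let $T\in\bI_k(X)$ be a reduced cycle supported in $B(x,r)$ and let $g\colon X\to[0,\infty]$ be a Borel function. Then $T$ has a filling $S$ supported in $B(x,Cr)$ such that $\bM(S)\leq Cr\,\bM(T)$ and
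\begin{equation}\label{eq:riesz}
\int g\,d\norm{S}\leq C\int\!\!\int_{B(x,Cr)}\frac{g(y)}{d(y,z)^{n-1}}\,d\Ha^n(y)\,d\norm{T}(z).
\end{equation}
\end{theorem}

Take for $T$ a difference of two point masses and for $g$ the pointwise Lipschitz constant of a Lipschitz function $u$. Then \eqref{eq:riesz} bounds the oscillation of $u$ by Riesz potentials of $g$, and integration gives Semmes' Poincar\'e inequality on small balls. For $k\geq1$ one gets the same estimate for the generalized differential forms of Rajala and Wenger \cite{RW}. Namely, suppose that a function $\omega$ on $k$-cycles has upper gradient $g$, in the sense that $|\omega(\partial S)|\leq\int g\,d\norm{S}$ for all $S\in\bI_{k+1}(X)$. Then $|\omega(T)|$ is bounded by the right side of \eqref{eq:riesz}. In particular, H\"older's inequality gives $|\omega(T)|\leq C_p\,r^{1-n/p}\norm{g}_{L^p}\bM(T)$ for $p>n$.

\medskip

Next we identify the homology $H_*^{\IC}(X)$ of the complex $\bI_*(X)$. Equip $M$ with a Riemannian metric. Then $H_*^{\IC}(M)$ is canonically the singular homology $H_*(M)$ \cite{FF}, and every continuous map $X\to M$ is homotopic to a Lipschitz map \cite[Lemma 2.1]{BMW}.

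\begin{theorem}\label{thm:homology}
Let $X$ be a Semmes $n$-manifold and let $\varphi\colon X\to M$ be a Lipschitz map homotopic to a homeomorphism. Then $\varphi_\#\colon H_k^{\IC}(X)\to H_k(M)$ is an isomorphism for every $k\geq0$.
\end{theorem}

Since the groups of integral currents are torsion-free, it follows that $\bI_*(X)\otimes\Z/p\Z$ computes $H_*(X;\Z/p\Z)$ for every $p\geq 2$. Thus the fundamental classes of \cite{BMW} and \cite{Mar1} have counterparts for all homology classes. We can also solve the homological Plateau problem.

\begin{corollary}\label{cor:plateau}
Let $X$ be a Semmes $n$-manifold and $1\leq k\leq n-1$. Every class in $H_k^{\IC}(X)\cong H_k(X)$ contains a cycle $T$ of least mass. Any such cycle satisfies $\norm{T}(B(x,r))\geq r^k/C$ for all $x\in\spt T$ and $0<r\leq\diam X/C$.
\end{corollary}

Finally, the homological form of hypothesis (b) is necessary for Theorem \ref{thm:fill}. The cone inequalities below are its unweighted conclusion; see Definition \ref{def:cone}.

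\begin{proposition}\label{prop:converse}
Let $X$ be a doubling metric space homeomorphic to a closed connected $n$-manifold. If $X$ satisfies the cone inequalities up to dimension $n-1$, then there is $C$ such that the inclusion $B(x,r)\to B(x,Cr)$ is zero on reduced singular homology for all $x\in X$ and $r\leq\diam X/C$.
\end{proposition}

\subsection{Structure of the article}
The hypotheses provide no Lipschitz surfaces from which to build fillings. They do provide one current, the metric fundamental class, and we obtain all the others by slicing it.

After the preliminaries in Section \ref{sec:prelim}, we explain in Section \ref{sec:cut} how to cut a cycle at a scale $\rho$. Cutting a $k$-cycle $T$ produces a combinatorial $k$-cycle. Cutting the fundamental class produces a cap product, which turns integer $(n-k)$-cochains into integral $k$-currents. The bookkeeping uses a double complex, as in Weil's proof of de Rham's theorem \cite{Weil}.

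In Section \ref{sec:dual} we use Poincar\'e duality to convert combinatorial chains into cochains. Linear local contractibility shows that the necessary linear equations can be solved. The doubling property bounds the number of equations, and therefore the size of a solution.

In Section \ref{sec:fill} we combine these constructions to approximate $T$ at every dyadic scale by a cycle made of slices of the fundamental class. Consecutive approximations cobound a current of mass at most $C\rho\,\bM(T)$, and the sum of these currents fills $T$. Sums over scales of this kind were used by Young \cite{You} in nilpotent groups. The idea of finding curves as slices by means of degree theory is due to Semmes \cite{Sem1}. The global results are proved in Section \ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric notions}
Unless stated otherwise, $X$ is a Semmes $n$-manifold, scaled so that $\diam X=1$, and $\mu=\Ha^n$. Balls are open. The letter $C$ denotes constants that depend only on the data and on parameters named in the statement at hand. We write $s\lesssim t$ for $s\leq Ct$.

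A \emph{$\rho$-net} is a maximal set whose points have pairwise distances at least $\rho$. The space $X$ is doubling, so a ball of radius $A\rho$ contains at most $C(A)$ points of a $\rho$-net. For Borel measures $\nu,\nu'$ on $X$ we write
\[
\nu\prec_\rho\nu'\quad\text{if}\quad \nu(B(y,\rho))\leq C\,\nu'(B(y,C\rho))\ \text{ for all }y\in X.
\]
By the doubling property this relation is transitive, is unaffected when $\rho$ is multiplied by a constant, and implies $\nu(X)\lesssim\nu'(X)$.

\begin{lemma}\label{lem:linear}
For every $m$ there is $C(m)$ with the following property. Let $\Phi$ be an integer matrix with at most $m$ rows and columns and with entries bounded by $m$ in absolute value. If $\Phi\xi=\zeta$ has an integer solution, then it has one with $|\xi|_\infty\leq C(m)|\zeta|_\infty$.
\end{lemma}

\begin{proof}
There are finitely many such matrices. Each has a linear right inverse on its integer image, because that image is a free abelian group.
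\end{proof}

\subsection{Metric currents}
We use the theory of \cite{AK}. We set $\partial=0$ on $\bI_0$ and write $\deg T=T(1)\in\Z$ for $T\in\bI_0$. The group of integer rectifiable currents is complete in the mass norm, and $\bI_k(X)=0$ for $k>n$. If $T\in\bI_k$, $k\geq1$, and $u$ is $1$-Lipschitz, then for almost every $t$ the current $T\on\{u\leq t\}$ is integral, the slice
\[
\langle T,u,t\rangle=\partial(T\on\{u\leq t\})-(\partial T)\on\{u\leq t\}
\]
is supported in $\{u=t\}$, and $\int\norm{\langle T,u,t\rangle}\,dt\leq\norm{T}$ as measures \cite[Theorems 5.6 and 5.7]{AK}.

\begin{definition}\label{def:cone}
A complete metric space $Y$ satisfies the \emph{cone inequalities up to dimension $k$}, with constants $(K,r_0)$, if every reduced integral cycle $T$ of dimension at most $k$ supported in a ball $B(y,r)$, $r\leq r_0$, has a filling $S$ supported in $B(y,Kr)$ with $\bM(S)\leq Kr\,\bM(T)$.
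\end{definition}

Straight cones show that $\ell^\infty$ satisfies these inequalities with $K=K(k)$ and any $r_0$; see \cite{Wen}. Geodesic cones show that $M$ satisfies them for some $r_0>0$. We need the following part of \cite[Theorem 1.1]{BMW}.

\begin{theorem}\label{thm:BMW}
Suppose that $X$ and $M$ are oriented. There is a cycle $\bb{X}\in\bI_n(X)$ such that $\norm{\bb{X}}\leq C(n)\mu$, $\spt\bb{X}=X$, and $\varphi_\#\bb{X}=\deg(\varphi)\bb{M}$ for all Lipschitz maps $\varphi\colon X\to M$. Every integral $n$-cycle in $X$ is an integer multiple of $\bb{X}$.
\end{theorem}

\subsection{Vietoris chains}
A \emph{$q$-simplex} in a metric space $Y$ is a tuple $\sigma=(y_0,\dots,y_q)$ of points, and its faces are its subtuples. Let $V_q(Y)$ be the free abelian group on the $q$-simplices, with the usual boundary operator $b$ and with $b=0$ on $V_0(Y)$. The \emph{mesh} of a chain $z=\sum z_\sigma\sigma$ is the largest diameter of a simplex occurring in it, and $|z|=\sum|z_\sigma|$.

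Given a $\rho$-net $N\subset X$, a \emph{net projection} is a map $\theta\colon X\to N$ with $d(\theta y,y)<\rho$. Its prism operator
\[
\Pi(y_0,\dots,y_q)=\sum_{i=0}^q(-1)^i(y_0,\dots,y_i,\theta y_i,\dots,\theta y_q)
\]
satisfies $b\Pi+\Pi b=\theta-\mathrm{id}$. Both $\theta$ and $\Pi$ increase the mesh by at most $2\rho$.

Taking the vertices of a singular simplex defines a chain map $\ver$ from singular chains to $V_*(X)$. By barycentric subdivision, for every $s>0$ the singular simplices of diameter at most $s$ suffice to compute the homology and cohomology of $X$ and of pairs $(X,X\setminus K)$.

\begin{lemma}\label{lem:straight}
There is $L\geq1$, depending only on the data, with the following properties. To every simplex $\sigma$ in $X$ of dimension at most $n+1$ and diameter at most $1/L$ one can assign a singular simplex $\Delta\sigma$ of diameter at most $L\diam\sigma$, compatibly with faces and with $\ver\Delta\sigma=\sigma$. Every singular cycle $w$ of dimension at most $n$ whose simplices have diameter at most $1/L$ is homologous to $\Delta\ver w$.
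\end{lemma}

\begin{proof}
Construct $\Delta\sigma$ by induction on the dimension. It is already defined on the boundary of the standard simplex, where it takes values in a ball of radius $C\diam\sigma$. Extend it by contracting this ball; if $\diam\sigma=0$, use the constant map. The same induction gives homotopies of diameter at most $C\diam u$ from each small singular simplex $u$ to $\Delta\ver u$, compatible with faces.
\end{proof}

\section{Cutting currents}\label{sec:cut}

\subsection{A double complex}
For a complete metric space $Y$ put $\cD_{-1}(Y)=0$ and
\[
\cD_m(Y)=\bigoplus_{q=0}^m V_q(Y)\otimes\bI_{m-q}(Y),\qquad
D(\sigma\otimes R)=b\sigma\otimes R+(-1)^{\dim\sigma}\sigma\otimes\partial R.
\]
An element is a finite sum $Z=\sum_\sigma\sigma\otimes Z_\sigma$. The terms with $\dim\sigma=q$ form its \emph{row} $q$. We have $D^2=0$, and the two extreme rows define chain maps
\[
e(Z)=\sum_{\dim\sigma=0}Z_\sigma\in\bI_m(Y),\qquad
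v(Z)=\sum_{\dim\sigma=m}(\deg Z_\sigma)\,\sigma\in V_m(Y).
\]
We say that $Z$ has \emph{size} at most $\rho$ if $\diam(\sigma\cup\spt Z_\sigma)\leq\rho$ whenever $Z_\sigma\neq0$, and we define the measure
\[
\norm{Z}_\rho=\sum_\sigma\rho^{-\dim Z_\sigma}\norm{Z_\sigma}.
\]
The mesh of $v(Z)$ is at most the size of $Z$, and $|v(Z)|\leq\norm{Z}_\rho(Y)$.

The next two lemmas use only that $X$ is compact and doubling. In both, $g\colon X\to[0,\infty]$ is a given Borel function, and the constants do not depend on it.

\begin{lemma}\label{lem:partition}
Let $\rho>0$ and let $(R_s)$ be a finite family in $\bI_p(X)$. There is a finite Borel partition $\mathcal E$ of $X$ into sets of diameter at most $4\rho$ such that all $R_s\on E$, $E\in\mathcal E$, are integral and
\[
f\sum_{s}\sum_{E\in\mathcal E}\rho\norm{\partial(R_s\on E)}\ \prec_\rho\ f\sum_s\bigl(\norm{R_s}+\rho\norm{\partial R_s}\bigr)\qquad\text{for }f\in\{1,g\}.
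\]
\end{lemma}

\begin{proof}
For $p=0$ any partition into small sets will do, so let $p\geq1$. Let $z_1,z_2,\dots$ be a $\rho$-net. We choose radii $t_i\in(\rho,2\rho)$ one after the other and put
\[
B_i=\{d(z_i,\cdot)\leq t_i\},\qquad E_i=B_i\setminus\bigcup_{l<i}B_l,\qquad R_s^i=R_s\on\Bigl(X\setminus\bigcup_{l\leq i}B_l\Bigr).
\]
Write $\Sigma_s^i=\langle R_s^{i-1},d(z_i,\cdot),t_i\rangle$. By the slicing theorem and Chebyshev's inequality we can choose $t_i$ so that all $R_s\on E_i=R_s^{i-1}\on B_i$ are integral, each $\Sigma^i_s$ is supported in $B(z_i,2\rho)$, and for both choices of $f$
\[
\rho\sum_s\int f\,d\norm{\Sigma_s^i}\leq3\sum_s\int_{B(z_i,2\rho)}f\,d\norm{R_s}.
\]
The definition of the slice gives
\[
\norm{\partial(R_s\on E_i)}+\norm{\partial R_s^i}\leq\norm{\partial R_s^{i-1}}+2\norm{\Sigma_s^i}.
\]
Summing over $i$, we get $\sum_i\norm{\partial(R_s\on E_i)}\leq\norm{\partial R_s}+2\sum_i\norm{\Sigma_s^i}$. The lemma follows because a ball of radius $\rho$ meets a bounded number of the balls $B(z_i,2\rho)$.
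\end{proof}

\begin{lemma}\label{lem:rows}
Let $-1\leq m\leq n$, $A\geq1$ and $\rho>0$. Let $Z\in\cD_m(X)$ be a $D$-cycle of size at most $A\rho$, and let $T\in\bI_{m+1}(X)$ satisfy $\partial T=e(Z)$. Then there is $W\in\cD_{m+1}(X)$ of size at most $C\rho$ with
\[
DW=Z,\qquad e(W)=T,\qquad f\norm{W}_\rho\prec_\rho f\bigl(\norm{Z}_\rho+\rho^{-m-1}\norm{T}\bigr)\quad\text{for }f\in\{1,g\}.
\]
The currents $W_\sigma$ are supported in $\spt T\cup\bigcup_\tau\spt Z_\tau$.
\end{lemma}

We mostly use two special cases. For $Z=0$, every integral cycle is $e(W)$ for a $D$-cycle $W$ of small size. For $T=0$, two $D$-cycles with the same image under $e$ differ by a $D$-boundary.

\begin{proof}
Add to the double complex a row $-1$, generated by the empty simplex $\emptyset$, with $b(y)=\emptyset$. There is no size restriction in this row. Denote the extended differential by $D^+$. Then $\hat Z=\emptyset\otimes T+Z$ is a $D^+$-cycle, and we need an element $W$ without row $-1$ such that $D^+W=\hat Z$.

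We remove the rows of $\hat Z$ in increasing order. Suppose that the rows below $q$ vanish. Then $D^+\hat Z=0$ implies
\begin{equation}\label{eq:rows}
\sum_{\dim\sigma=q}b\sigma\otimes\hat Z_\sigma=0,\qquad
\sum_{\dim\sigma=q}\norm{\partial\hat Z_\sigma}\leq(q+2)\sum_{\dim\tau=q+1}\norm{\hat Z_\tau}.
\end{equation}
Apply Lemma \ref{lem:partition} to the currents in row $q$, choose a point $y_E$ in each non-empty $E\in\mathcal E$, and put
\[
W'=\sum_{\dim\sigma=q}\ \sum_{E\in\mathcal E}(y_E,\sigma)\otimes(\hat Z_\sigma\on E).
\]
Since $b(y_E,\sigma)=\sigma-(y_E,b\sigma)$, the first part of \eqref{eq:rows} shows that $D^+W'$ and $\hat Z$ have the same row $q$. Hence $\hat Z-D^+W'$ is a $D^+$-cycle whose rows up to $q$ vanish. It differs from $\hat Z$ in the higher rows only by the terms $\pm(y_E,\sigma)\otimes\partial(\hat Z_\sigma\on E)$.

Both $W'$ and the new cycle have size at most $C\rho$. We have $\norm{W'}_\rho\leq\norm{\hat Z}_\rho$. Lemma \ref{lem:partition} and the second part of \eqref{eq:rows} give $f\norm{\hat Z-D^+W'}_\rho\prec_\rho f\norm{\hat Z}_\rho$. After $m+2$ steps nothing is left, and we let $W$ be the sum of the elements $W'$. Restrictions and boundaries do not enlarge supports, which proves the last assertion.
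\end{proof}

\subsection{Realizing chains by currents}
Let $z\in V_k(Y)$ be a cycle of mesh at most $\rho$. A \emph{realization of $z$ at scale $\rho$}, with constant $K$, assigns to every face $\tau=(y_0,\dots,y_p)$ of every simplex of $z$ a current $\Lambda\tau\in\bI_p(Y)$ such that
\[
\partial\Lambda\tau=\Lambda b\tau,\qquad\bM(\Lambda\tau)\leq K\rho^p,\qquad\spt\Lambda\tau\subset B(y_0,K\rho),
\]
and $\deg\Lambda\tau=1$ if $p=0$. We extend $\Lambda$ linearly. The Alexander--Whitney formula
\begin{equation}\label{eq:AW}
Z^\Lambda(z)=\sum_{\sigma=(y_0,\dots,y_k)}z_\sigma\sum_{q=0}^k(y_0,\dots,y_q)\otimes\Lambda(y_q,\dots,y_k)
\end{equation}
defines a $D$-cycle with $e(Z^\Lambda(z))=\Lambda z$ and $v(Z^\Lambda(z))=z$. It has size at most $C\rho$, and $\norm{Z^\Lambda(z)}_\rho(Y)\leq C|z|$, where $C=C(k,K)$.

\begin{lemma}\label{lem:columns}
Suppose that $Y$ satisfies the cone inequalities up to dimension $k$ with constants $(K,r_0)$. There is $C=C(k,K)$ with the following property. Let $Z\in\cD_k(Y)$ be a $D$-cycle of size at most $\rho\leq r_0/C$, and let $\Lambda$ be a realization of $v(Z)$ at scale $\rho$ with constant $K$. Then $e(Z)-\Lambda v(Z)$ has a filling of mass at most $C\rho^{k+1}\norm{Z}_\rho(Y)$.
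\end{lemma}

\begin{proof}
After subtracting $Z^\Lambda(v(Z))$, we may assume that $v(Z)=0$ and that $Z$ has size at most $C\rho$. We remove the rows of $Z$ in decreasing order.

Suppose that the rows above $q$ vanish. Then every $Z_\sigma$ in row $q$ is a reduced cycle. For $q=k$ this holds because $v(Z)=0$, and for $q<k$ because $DZ=0$. Let $S_\sigma$ be the filling of $Z_\sigma$ given by the cone inequality, and put $W'=(-1)^q\sum_\sigma\sigma\otimes S_\sigma$. Then $Z-DW'$ is a $D$-cycle of size at most $C\rho$ whose rows from $q$ on vanish. Both $\norm{W'}_\rho(Y)$ and $\norm{Z-DW'}_\rho(Y)$ are at most $C\norm{Z}_\rho(Y)$.

After $k+1$ steps we obtain $Z=DW$ with $\norm{W}_\rho(Y)\leq C\norm{Z}_\rho(Y)$. The current $e(W)$ is the desired filling.
\end{proof}

\subsection{The singular class of an integral cycle}

\begin{lemma}\label{lem:kappa}
There is $\rho_0>0$, depending only on the data, with the following property. For a cycle $T\in\bI_k(X)$, $0\leq k\leq n$, the class
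\[
\kappa(T)=[\Delta v(Z)]\in H_k(X)
\]
is the same for all $D$-cycles $Z$ of size at most $\rho_0$ with $e(Z)=T$. The map $\kappa$ is additive, and $\varphi_\#[T]=\varphi_*\kappa(T)$ for every Lipschitz map $\varphi\colon X\to M$. If $X$ is oriented, then $\kappa(\bb{X})$ is its fundamental class $[X]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rows} there are such cycles $Z$ of arbitrarily small size, and any two satisfy $Z-Z'=DW$ with $W$ of size at most $C\rho_0$. If $C\rho_0\leq1/L$, then $\Delta v(Z)-\Delta v(Z')$ is the boundary of $\Delta v(W)$. So $\kappa$ is well defined, and it is clearly additive.

Now fix $\varphi$ and take the size of $Z$ very small. Consider the $D$-cycle $\sum\varphi(\sigma)\otimes\varphi_\#Z_\sigma$ in $M$, and realize $\varphi(v(Z))$ by geodesic simplices. By Lemma \ref{lem:columns} with $Y=M$, the current $\varphi_\#T$ is homologous to this geodesic cycle. The singular cycle $\varphi\circ\Delta v(Z)$ has small simplices with the same vertices, so it is also homologous to the geodesic cycle. Hence $\varphi_\#[T]=\varphi_*\kappa(T)$. The last claim follows from Theorem \ref{thm:BMW} by taking $\varphi$ of degree one.
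\end{proof}

\section{Poincar\'e duality with bounds}\label{sec:dual}

In this section $X$ is oriented. A \emph{$q$-cochain} is any function $\alpha\colon X^{q+1}\to\Z$, extended linearly to $V_q(X)$, and $\delta\alpha=\alpha\circ b$. We say that $\alpha$ is \emph{supported in} a set $B$ if it vanishes on all simplices that have no vertex in $B$. An identity between cochains holds \emph{at scale $s$} if it holds on all simplices of diameter at most $s$.

If $\delta\alpha=0$ at scale $s$, then $\alpha\circ\ver$ is a cocycle on the singular simplices of diameter at most $s$. For $q=n$ we denote its value on the fundamental class by $\alpha[X]$. If $Z$ is a $D$-cycle of size at most $\min\{\rho_0,s/L\}$ with $e(Z)=\bb{X}$, then Lemma \ref{lem:kappa} gives
\begin{equation}\label{eq:eval}
\alpha(v(Z))=\alpha(\ver\Delta v(Z))=\alpha[X].
\end{equation}

\begin{lemma}\label{lem:acyclic}
Let $A\geq1$, $1\leq q\leq n$ and $0<s\leq R\leq\min\{As,1/C\}$. Let $\alpha$ be a $q$-cochain supported in $B(x,R)$, with $|\alpha|\leq m$ and $\delta\alpha=0$ at scale $s$. If $q=n$, assume that $\alpha[X]=0$. Then there is a $(q-1)$-cochain $\beta$ supported in $B(x,5\lambda R)$, with $|\beta|\leq Cm$ and $\delta\beta=\alpha$ at scale $s/(3L)$.
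\end{lemma}

\begin{proof}
We first find a solution without a bound. Let $K$ and $K'$ be the closed balls about $x$ of radii $R$ and $2\lambda R$, and put $U=B(x,2R)$ and $U'=B(x,2\lambda R)$. The cocycle $\alpha\circ\ver$ defines a class in $H^q(X,X\setminus K)$. By Poincar\'e duality for the oriented open manifolds $U$ and $U'$ \cite[Section 3.3]{Hat}, the natural map to $H^q(X,X\setminus K')$ factors as
\begin{align*}
H^q(X,X\setminus K)\to H^q_c(U)&\cong H_{n-q}(U)\\
&\to H_{n-q}(U')\cong H^q_c(U')\to H^q(X,X\setminus K').
\end{align*}
The inclusion $U\to U'$ is null-homotopic. If $q=n$, then our class in $H_0(U)$ has augmentation $\pm\alpha[X]=0$. So in all cases its image vanishes.

Hence there is a cochain $\gamma$ on the singular simplices of diameter at most $s$ that has coboundary $\alpha\circ\ver$ and vanishes on simplices disjoint from $K'$. Put $\beta_0=\gamma\circ\Delta$ on simplices of diameter at most $s/L$, and $\beta_0=0$ on all others. Then $\delta\beta_0=\alpha$ at scale $s/L$, and $\beta_0$ is supported in $B(x,4\lambda R)$.

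Next let $s'=s/(3L)$, and let $N$ be an $s'$-net with projection $\theta$ and prism operator $\Pi$. Consider the linear system
\[
\beta_1(b\sigma)=\alpha(\sigma)\qquad\text{for all $q$-simplices $\sigma$ in $N$ with }\diam\sigma\leq3s'.
\]
The unknowns are the values of $\beta_1$ on the $(q-1)$-simplices in $N$ of diameter at most $3s'$ that have a vertex in $B(x,4\lambda R)$. All other values are set to zero. The equation for $\sigma$ is trivial unless $\sigma$ has a vertex in this ball. Since $R\leq As$, the numbers of unknowns and of non-trivial equations are at most $C(A)$. The values of $\beta_0$ form an integer solution. By Lemma \ref{lem:linear} there is an integer solution with $|\beta_1|\leq Cm$.

At scale $s'$ we now have $\delta(\beta_1\circ\theta)=\alpha\circ\theta$. The prism formula and $\delta\alpha=0$ give $\alpha\circ\theta-\alpha=\delta(\alpha\circ\Pi)$ at the same scale. Thus $\beta=\beta_1\circ\theta-\alpha\circ\Pi$ has the required properties.
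\end{proof}

\begin{lemma}\label{lem:unit}
For $x\in X$ and $0<\rho\leq1/C$ there is an $n$-cochain $\alpha$ supported in $B(x,C\rho)$ such that $|\alpha|\leq C$, $\delta\alpha=0$ at scale $\rho$, and $\alpha[X]=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rows}, applied at a small constant multiple of $\rho$, there is a $D$-cycle $Z$ of size at most $\rho/L$ with $e(Z)=\bb{X}$ and $\norm{Z}_\rho\prec_\rho\rho^{-n}\mu$. Put $z=v(Z)$. By Ahlfors regularity, the coefficients of $z$ on simplices that meet $B(x,5L\rho)$ have absolute values of bounded sum.

Let $\gamma$ be a singular $n$-cocycle that vanishes on simplices missing $x$ and takes the value $1$ on $[X]$. Put $\alpha_0=\gamma\circ\Delta$ on simplices of diameter at most $3\rho$, and $\alpha_0=0$ on all others. Then $\alpha_0$ is supported in $B(x,4L\rho)$, we have $\delta\alpha_0=0$ at scale $3\rho$, and $\alpha_0(z)=1$ by Lemma \ref{lem:kappa}. If $\theta$ is the projection to a $\rho$-net $N$, then the prism formula gives $\alpha_0(\theta z)=1$.

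Consider the linear system
\[
\alpha_1(\theta z)=1,\qquad\alpha_1(b\sigma)=0\quad\text{for all $(n+1)$-simplices $\sigma$ in $N$ with }\diam\sigma\leq3\rho.
\]
The unknowns are the values of $\alpha_1$ on the $n$-simplices in $N$ of diameter at most $3\rho$ that meet $B(x,4L\rho)$, and all other values are zero. This system has bounded size and bounded coefficients, and $\alpha_0$ solves it. Lemma \ref{lem:linear} gives a solution with $|\alpha_1|\leq C$. We take $\alpha=\alpha_1\circ\theta$. It satisfies $\alpha[X]=\alpha(z)=1$ by \eqref{eq:eval}.
\end{proof}

We can now construct a local and bounded duality map at each scale, together with a homotopy between consecutive scales.

\begin{proposition}\label{prop:duality}
For every $A\geq1$ there are $\epsilon\in(0,1)$ and $C$ such that for all $0<\rho\leq1/C$ one can assign to $p$-simplices $\sigma=(y_0,\dots,y_p)$ in $X$
\begin{itemize}
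\item an $(n-p)$-cochain $c_\rho(\sigma)$, if $p\leq n$ and $\diam\sigma\leq A\rho$;
\item an $(n-p-1)$-cochain $h_\rho(\sigma)$, if $p\leq n-1$ and $\diam\sigma\leq A\rho/2$,
\end{itemize}
with the following properties. These cochains are bounded by $C$ and supported in $B(y_0,C\rho)$. When extended linearly in $\sigma$, they satisfy at scale $\epsilon\rho$
\begin{equation}\label{eq:duality}
\delta c_\rho(\sigma)=c_\rho(b\sigma),\qquad
\delta h_\rho(\sigma)=c_\rho(\sigma)-c_{\rho/2}(\sigma)-h_\rho(b\sigma).
\end{equation}
Moreover, $c_\rho(\sigma)[X]=1$ if $p=0$.
\end{proposition}

\begin{proof}
For $p=0$ take $c_\rho(\sigma)$ from Lemma \ref{lem:unit}. Let $1\leq p\leq n$, and suppose that $c_\rho$ has been defined in lower dimensions with constants $\epsilon_{p-1}$ and $C_{p-1}$. Then $\alpha=c_\rho(b\sigma)$ has degree $n-p+1$, is bounded by $(p+1)C_{p-1}$, and is supported in $B(y_0,(C_{p-1}+A)\rho)$. It satisfies $\delta\alpha=0$ at scale $\epsilon_{p-1}\rho$. If $p=1$, then $\alpha[X]=1-1=0$. So Lemma \ref{lem:acyclic} provides $c_\rho(\sigma)$, with new constants $\epsilon_p$ and $C_p$.

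The cochains $h_\rho(\sigma)$ are constructed by the same induction, now with
\[
\alpha=c_\rho(\sigma)-c_{\rho/2}(\sigma)-h_\rho(b\sigma),
\]
which has degree $n-p\geq1$. Applying \eqref{eq:duality} to $b\sigma$ shows that $\delta\alpha=0$ at a scale comparable to $\rho$. For $p=0$ we again have $\alpha[X]=0$. Each induction has at most $n+1$ steps, so the final constants depend only on $A$ and the data.
\end{proof}

\section{Filling cycles in a ball}\label{sec:fill}

\subsection{Orientable manifolds}
Define signs $\eta_q$ by $\eta_n=1$ and $\eta_{q+1}=(-1)^{q+1}\eta_q$. The \emph{cap product} of a $q$-cochain $\alpha$ with $Z\in\cD_m(X)$ is
\[
\alpha\cap Z=\eta_q\sum_{\dim\sigma=q}\alpha(\sigma)Z_\sigma\in\bI_{m-q}(X).
\]
It depends only on the values of $\alpha$ on simplices whose diameter is at most the size of $Z$. For $q<m$, the definition of $D$ gives
\begin{equation}\label{eq:leibniz}
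\partial(\alpha\cap Z)=\delta\alpha\cap Z+(-1)^q\,\alpha\cap DZ.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fill} for orientable $X$]
Put $\rho_j=2^{-j}r$ for $j\geq0$. We assume that $r$ is small enough, in terms of the data, for the preceding lemmas to apply.

\medskip\noindent\emph{Step 1: Cutting $T$.}
Let $Z_0=(x)\otimes T$. For $j\geq1$, Lemma \ref{lem:rows} at scale $\rho_j$ gives a $D$-cycle $Z_j$ with $e(Z_j)=T$. For $j\geq0$ it then gives $W_j$ with $DW_j=Z_j-Z_{j+1}$. There is a constant $A$, depending only on the data, such that $Z_j$ and $W_j$ have size at most $A\rho_j$, and
\begin{equation}\label{eq:cutT}
\norm{Z_j}_{\rho_j}+\norm{W_j}_{\rho_j}\prec_{\rho_j}\rho_j^{-k}\norm{T}.
\end{equation}
Put $P_j=v(Z_j)\in V_k(X)$ and $Q_j=v(W_j)\in V_{k+1}(X)$. Then
\[
bP_j=0,\qquad bQ_j=P_j-P_{j+1},\qquad P_0=0.
\]
The last equality holds because $T$ is reduced. All vertices of $P_j$ and $Q_j$ lie within distance $A\rho_j$ of $\spt T$.

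\medskip\noindent\emph{Step 2: Cutting the fundamental class.}
Apply Proposition \ref{prop:duality} with this $A$, and write $c_j=c_{\rho_j}$ and $h_j=h_{\rho_j}$. Now apply Lemma \ref{lem:rows} with the weight $g$, at a sufficiently small constant multiple of $\rho_j$. We get $D$-cycles $F_j\in\cD_n(X)$ with $e(F_j)=\bb{X}$, and elements $G_j\in\cD_{n+1}(X)$ with $DG_j=F_j-F_{j+1}$. Both $F_j$ and $G_j$ have size at most $\epsilon\rho_j/(2L)$. Since $\norm{\bb{X}}\lesssim\mu$, they satisfy
\[
f\norm{F_j}_{\rho_j}+f\norm{G_j}_{\rho_j}\prec_{\rho_j}\rho_j^{-n}f\mu\qquad\text{for }f\in\{1,g\}.
\]
Let $\alpha$ be one of the cochains $c_j(\sigma)$, $c_{j+1}(\sigma)$, $h_j(\sigma)$, and let $y_\sigma$ be the first vertex of $\sigma$. If $R$ is $\alpha\cap F_j$ or $\alpha\cap G_j$, it follows that
\begin{equation}\label{eq:cap}
\spt R\subset B(y_\sigma,C\rho_j),\qquad
\int f\,d\norm{R}\lesssim\rho_j^{\dim R-n}\int_{B(y_\sigma,C\rho_j)}f\,d\mu.
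\end{equation}

\medskip\noindent\emph{Step 3: Approximating $T$.}
Define $\Lambda_j\sigma=c_j(\sigma)\cap F_j$. By \eqref{eq:duality} and \eqref{eq:leibniz} we have $\partial\Lambda_j\sigma=\Lambda_jb\sigma$. By \eqref{eq:eval}, the image of a vertex has degree one. By \eqref{eq:cap} and Ahlfors regularity, $\bM(\Lambda_j\sigma)\lesssim\rho_j^{\dim\sigma}$. So $\Lambda_j$ is a realization of $P_j$ at scale $A\rho_j$, with a constant that depends only on the data. Put
\[
T_j=\Lambda_jP_j\in\bI_k(X).
\]
Then $T_0=0$. Embed $X$ isometrically in $\ell^\infty$. By Lemma \ref{lem:columns} and \eqref{eq:cutT}, the cycle $T-T_j$ has a filling in $\ell^\infty$ of mass at most $C\rho_j\bM(T)$. Hence $T_j\to T$ weakly in $\ell^\infty$. Since Lipschitz functions on $X$ extend to $\ell^\infty$, the same holds in $X$.

\medskip\noindent\emph{Step 4: Joining consecutive approximations.}
Define $S_j\in\bI_{k+1}(X)$ by
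\[
S_j=c_j(Q_j)\cap F_j+h_j(P_{j+1})\cap F_j+(-1)^{n-k}\,c_{j+1}(P_{j+1})\cap G_j.
\]
We have $\delta c_{j+1}(P_{j+1})=0$ at scale $\epsilon\rho_{j+1}$, and this scale is at least the size of $G_j$. So \eqref{eq:duality} and \eqref{eq:leibniz} yield
\begin{align*}
\partial S_j&=c_j(P_j-P_{j+1})\cap F_j+(c_j-c_{j+1})(P_{j+1})\cap F_j\\
&\qquad+c_{j+1}(P_{j+1})\cap(F_j-F_{j+1})\\
&=T_j-T_{j+1}.
\end{align*}
By \eqref{eq:cutT}, the absolute values of the coefficients of $Q_j$ and $P_{j+1}$ on the simplices with $y_\sigma\in B(y,C\rho_j)$ sum to at most $C'\rho_j^{-k}\norm{T}(B(y,C'\rho_j))$. We sum \eqref{eq:cap} over all simplices and use Fubini's theorem. This gives, for $f\in\{1,g\}$,
\begin{equation}\label{eq:Sj}
\int f\,d\norm{S_j}\lesssim\rho_j^{1-n}\int\!\!\int_{B(z,C\rho_j)}f\,d\mu\,d\norm{T}(z).
\end{equation}

\medskip\noindent\emph{Step 5: Summation.}
For $f=1$, estimate \eqref{eq:Sj} gives $\bM(S_j)\lesssim\rho_j\bM(T)$. Therefore $S=-\sum_{j\geq0}S_j$ converges in mass to an integer rectifiable current with $\bM(S)\lesssim r\bM(T)$ and support in $B(x,Cr)$. The boundaries of the partial sums are the cycles $T_j$, so $\partial S=T$ by Step 3. In particular $S$ is an integral current. Finally, since $n\geq2$,
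\[
\sum_{j\colon d(y,z)<C\rho_j}\rho_j^{1-n}\lesssim d(y,z)^{1-n},
\]
and this sum is empty if $d(y,z)\geq Cr$. Summing \eqref{eq:Sj} with $f=g$ proves \eqref{eq:riesz}.
\end{proof}

The orientable case also gives the cone inequality in dimension $n$. Indeed, by Theorem \ref{thm:BMW} an integral $n$-cycle supported in a small ball is zero.

\subsection{Non-orientable manifolds}
As in \cite{Mar1}, we pass to the orientable double cover $\pi\colon\tilde X\to X$. We need a metric on $\tilde X$ with controlled constants.

\begin{proof}[Proof of Theorem \ref{thm:fill} for non-orientable $X$]
Put $r_1=1/(8\lambda^2)$. Any two points of $X$ at distance less than $r_1$ are joined by a path of diameter less than $2\lambda r_1$. Every loop of diameter less than $6\lambda r_1$ is contractible in $X$.

Call $\tilde x,\tilde y\in\tilde X$ \emph{close} if $d(\pi\tilde x,\pi\tilde y)<r_1$ and they are joined by a path whose projection has diameter less than $2\lambda r_1$. By the two facts above, every point of $B(\pi\tilde x,r_1)$ has exactly one lift close to $\tilde x$. Likewise, two points close to $\tilde x$ are close to each other as soon as their projections are at distance less than $r_1$.

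It follows that
\[
\tilde d(\tilde x,\tilde y)=\begin{cases}d(\pi\tilde x,\pi\tilde y)&\text{if $\tilde x$ and $\tilde y$ are close,}\\ r_1&\text{otherwise}\end{cases}
\]
is a metric inducing the topology of $\tilde X$. The map $\pi$ takes each ball of radius $r_1/2$ isometrically onto a ball of the same radius. Thus $\tilde X$ is an orientable Semmes manifold of diameter $r_1$ whose data depend only on those of $X$. We lift $T$ and $g$ to $\tilde X$, apply the orientable case, and project the filling back to $X$.
\end{proof}

The same lifting shows that $n$-cycles in small balls vanish. Hence every Semmes $n$-manifold satisfies the cone inequalities up to dimension $n$, with constants depending only on the data.

\section{Isoperimetric inequalities and homology}\label{sec:global}

The cone inequalities give a realization that works at all small scales. Let $\Lambda(y)$ be the unit point mass at $y$. For a simplex $\sigma$ of dimension $1\leq p\leq n+1$ and diameter at most a small constant $\rho_*$, define $\Lambda\sigma$ inductively as the filling of $\Lambda b\sigma$ provided by the cone inequality. If $\diam\sigma=0$, put $\Lambda\sigma=0$. Then $\bM(\Lambda\sigma)\lesssim(\diam\sigma)^p$, and $\Lambda\sigma$ is supported within distance $C\diam\sigma$ of $\sigma$.

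We obtain a deformation theorem. Let $T\in\bI_k(X)$ be a cycle, $0\leq k\leq n$, and let $0<\rho\leq1/C$. Take a $D$-cycle $Z$ with $e(Z)=T$ from Lemma \ref{lem:rows} and put $z=v(Z)$. Then $z$ is a cycle of mesh at most $A\rho$, where $A$ depends only on the data, and $[\Delta z]=\kappa(T)$. By Lemma \ref{lem:columns} with $Y=X$ there is $U\in\bI_{k+1}(X)$ such that
\begin{equation}\label{eq:deform}
T=\Lambda z+\partial U,\qquad|z|\leq C_1\rho^{-k}\bM(T),\qquad\bM(U)\leq C_1\rho\,\bM(T).
\end{equation}

\begin{lemma}\label{lem:linearfill}
Let $T\in\bI_k(X)$ be a cycle with $\kappa(T)=0$, where $0\leq k\leq n$. Then $T$ has a filling of mass at most $C\,\bM(T)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:deform} with a constant $\rho$ that depends only on the data and satisfies $(LA+2)\rho\leq\rho_*$. The singular cycle $\Delta z$ is null-homologous, so it bounds a chain whose simplices have diameter at most $LA\rho$. Taking vertices, we find $z=bz'$ with $z'$ of mesh at most $LA\rho$.

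Let $N$ be a $\rho$-net with projection $\theta$ and prism operator $\Pi$. Then $\theta z=b\theta z'$, and $N$ has bounded cardinality. By Lemma \ref{lem:linear} there is a chain $z''$ in $N$ of mesh at most $(LA+2)\rho$ with $bz''=\theta z$ and $|z''|\lesssim|z|$. Thus $z=b(z''-\Pi z)$. The current $U+\Lambda(z''-\Pi z)$ is a filling of $T$ of mass at most $C\,\bM(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Both groups vanish for $k>n$, so let $k\leq n$. By Lemma \ref{lem:kappa} we have $\varphi_\#[T]=\varphi_*\kappa(T)$, and $\varphi_*$ is an isomorphism. Injectivity therefore follows from Lemma \ref{lem:linearfill}.

For surjectivity, represent a class in $H_k(X)$ by a singular cycle $w$ with very small simplices, and put $z=\ver w$. Computing $\kappa(\Lambda z)$ with the $D$-cycle \eqref{eq:AW} and using Lemma \ref{lem:straight}, we get $\kappa(\Lambda z)=[\Delta z]=[w]$.
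\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isop}]
Let $T\neq0$ be a cycle and put $\rho=(2C_1\bM(T))^{1/k}$. If $\bM(T)$ is below a constant depending only on the data, then \eqref{eq:deform} applies with this $\rho$ and gives $|z|<1$. Since $z$ has integer coefficients, $z=0$. So $U$ is a filling of $T$ with $\bM(U)\lesssim\bM(T)^{(k+1)/k}$.

Suppose that $\bM(T)$ is above this constant and that $T$ has a filling. Then $\kappa(T)=0$ by Lemma \ref{lem:kappa}. Lemma \ref{lem:linearfill} gives a filling of mass at most $C\,\bM(T)\lesssim\bM(T)^{(k+1)/k}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plateau}]
Take a minimizing sequence $T_i$ in the given class. By the compactness and closure theorems \cite[Theorems 5.2 and 8.5]{AK}, a subsequence converges weakly to an integral cycle $T$ with $\bM(T)\leq\liminf\bM(T_i)$. In $M$, the cycles $\varphi_\#T_i$ have bounded mass and converge to $\varphi_\#T$, so they are eventually homologous to it \cite{FF}. By Theorem \ref{thm:homology}, $T$ lies in the given class and is a minimizer.

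Now let $T$ be any minimizer, let $x\in\spt T$, and put $m(r)=\norm{T}(B(x,r))>0$. For almost every $r$, the current $R=T\on B(x,r)$ is integral and $\bM(\partial R)\leq m'(r)$. Suppose that $2m(r)$ is below the mass threshold in Theorem \ref{thm:isop}. Then no filling $S$ of $\partial R$ has mass less than $m(r)$. Otherwise $R-S$ would be a boundary, and $T-R+S$ would be a smaller cycle in the same class.

For $k\geq2$, Theorem \ref{thm:isop} now gives $m(r)\lesssim m'(r)^{k/(k-1)}$. For $k=1$ we get $\partial R\neq0$, and so $m'(r)\geq1$. In both cases integration yields $m(r)\gtrsim r^k$ as long as $m(r)$ stays below the threshold. Beyond that the bound holds because $r\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Here the constants depend on $n$, the doubling constant and the constants in the cone inequalities. The construction of $\Lambda$ in dimensions at most $n$ and Lemma \ref{lem:rows} use nothing else. A proper open subset of $X$ has no homology in degrees $k\geq n$, so let $w$ be a reduced singular $k$-cycle in $B(x,r)$ with $k\leq n-1$.

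Subdivide $w$ until its simplices have diameter at most $\rho$, where $\rho>0$ is arbitrarily small, and put $z=\ver w$. The reduced cycle $\Lambda z$ is supported in $B(x,2r)$, so it has a filling $S$ supported in $B(x,2Kr)$. Apply Lemma \ref{lem:rows} to $Z^\Lambda(z)$ and $S$. We obtain $z=bv(W)$, where $v(W)$ has mesh at most $C\rho$ and vertices in $B(x,3Kr)$.

A compact manifold is uniformly locally contractible. Hence the inductions in the proof of Lemma \ref{lem:straight} can be carried out for sufficiently small $\rho$, with simplices and homotopies whose diameters tend to zero with $\rho$. It follows that in $B(x,4Kr)$ the cycle $w$ is homologous to $\Delta z=\partial\Delta v(W)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem{BMW} G. Basso, D. Marti and S. Wenger, \emph{Geometric and analytic structures on metric spaces homeomorphic to a manifold}, arXiv:2303.13490.

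\bibitem{BWY} G. Basso, S. Wenger and R. Young, \emph{Undistorted fillings in subsets of metric spaces}, Adv. Math. 423 (2023), 109024.

\bibitem{CMMP} N. Cavallucci, D. Marti, A. Mondino and R. Perales, \emph{Orientability of metric manifolds and metric spaces with curvature bounds}, arXiv:2610.03968.

\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) 72 (1960), 458--520.

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Mar1} D. Marti, \emph{The metric fundamental class of non-orientable manifolds and manifolds with boundary}, arXiv:2602.23322.

\bibitem{Mar2} D. Marti, \emph{One-dimensional and codimension one homology of metric manifolds}, arXiv:2602.18179.

\bibitem{Mit} A. Mitsuishi, \emph{The coincidence of the homologies of integral currents and of integral singular chains, of metric spaces}, Math. Z. 292 (2019), 1069--1103.

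\bibitem{RW} K. Rajala and S. Wenger, \emph{An upper gradient approach to weakly differentiable cochains}, J. Math. Pures Appl. 100 (2013), 868--906.

\bibitem{Sem1} S. Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) 2 (1996), 155--295.

\bibitem{Sem2} S. Semmes, \emph{Good metric spaces without good parameterizations}, Rev. Mat. Iberoamericana 12 (1996), 187--275.

\bibitem{Weil} A. Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. 26 (1952), 119--145.

\bibitem{Wen} S. Wenger, \emph{Isoperimetric inequalities of Euclidean type in metric spaces}, Geom. Funct. Anal. 15 (2005), 534--554.

\bibitem{You} R. Young, \emph{Filling inequalities for nilpotent groups through approximations}, Groups Geom. Dyn. 7 (2013), 977--1011.

\end{thebibliography}

\end{document}
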